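\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\zb}{\overline{z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Multi-marginal optimal transport and finite multi-agent matching problems: failure of purity and the error of the Monge ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what becomes of the Monge solution theorems of Gangbo--\'Swi\c{e}ch and Pass when the marginals are replaced by samples of size $N$. Consider a multi-agent matching surplus and $m\geq 3$ absolutely continuous marginals in dimension $n\geq 2$. We prove that, outside an event of exponentially small probability, the sampled problem has no Monge solution, every optimal plan splits a positive fraction of the points, and the difference between the Kantorovich and Monge values is of exact order $N^{-2/n}$. The upper bound holds for all uniform $N$-point marginals. This answers a question of Emami and Pass.

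It follows that large random markets for teams have no stable outcome, and that every Wasserstein barycenter of three or more samples has at least $(1+c)N$ atoms, with overwhelming probability.
\end{abstract}

\section{Introduction}

Multi-marginal optimal transportation asks how several distributions of mass should be coupled so as to produce the largest total surplus. It models the formation of teams in economics \cite{CE,CMN}, and it underlies the theory of barycenters in Wasserstein space \cite{AC}. Given probability measures $\mu_i$ on bounded open sets $M_i\subseteq\R^n$, $i=1,\dots,m$, and a function $b$ on $M=M_1\times\dots\times M_m$, one maximizes
\begin{equation}\tag{MK}\label{MK}
\int_M b(x_1,\dots,x_m)\,d\gamma
\end{equation}
over measures $\gamma$ with marginals $\mu_i$. A maximizer which lies on a graph over $x_1$ is called a \emph{Monge solution}. Searching only among such measures is known as making the \emph{Monge ansatz}.

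For continuous marginals the ansatz is justified in several important cases. Gangbo and \'Swi\c{e}ch \cite{GS} proved this for the quadratic surplus $-\sum_{i<l}|x_i-x_l|^2$, and Heinich \cite{H} for convex functions of the sum. Pass \cite{P} proved it for the class
\begin{equation}\label{hp}
b(x_1,\dots,x_m)=\sup_{z\in Z}\sum_{i=1}^m f_i(x_i,z),\qquad Z\subseteq\R^n,
\end{equation}
and Kim and Pass \cite{KP1,KP2} extended the theory to compact manifolds and to a general twist condition. In \eqref{hp}, a team consists of one agent from each of $m$ categories, its members sign a common contract $z$, and $f_i(x_i,z)$ is the value of that contract to an agent of type $x_i$. Monge solutions correspond to \emph{pure} equilibria.

Actual markets have finitely many agents, and barycenters are usually computed from samples. In both situations each $\mu_i$ is replaced by a uniform measure on $N$ points. The ansatz then says that agents need not be divided among teams, and it reduces $N^m$ unknowns to $m-1$ permutations. When $m=2$ it remains exact, by the Birkhoff--von Neumann theorem; this is why finite two-sided markets always have stable outcomes \cite{SS}. When $n=1$ it remains exact by monotone rearrangement.

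Little is known in the other cases. Friesecke \cite{F} gave a counterexample on three points for a surplus with a repulsive part. Emami and Pass \cite{EP} found one for the quadratic surplus, with $m=N=3$ and $n=2$. In their experiments with these parameters only about one random instance in $5000$ to $8000$ lacked a Monge solution, and they asked for a rigorous estimate of the error made by the ansatz. Earlier work on multi-index assignment gives constant factor approximations for the quadratic cost \cite{KM}, or treats independent random weights \cite{FS}, which have no geometry.

In this paper we answer that question for surplus functions of the form \eqref{hp}. Suppose that $m\geq3$ and $n\geq2$, and draw $N$ points independently from each of $m$ absolutely continuous measures. Our main result (Theorem \ref{main}) is that, with probability at least $1-e^{-cN}$,
\[
cN^{-2/n}\ \leq\ (\text{Kantorovich value})-(\text{Monge value})\ \leq\ CN^{-2/n},
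\]
and every optimal plan splits at least $cN$ agents. Thus failure of the ansatz, which is rare for three points, is overwhelmingly likely for large samples. This happens although the continuum problem has a unique solution, of Monge form. No regularity of the densities is needed. For identical uniform marginals and the quadratic cost, the \emph{relative} error tends to zero in the plane and stays bounded away from zero when $n\geq3$.

The upper bound is short. We round the equilibrium distribution of contracts to $N$ equal atoms along a space-filling curve, and apply the Birkhoff--von Neumann theorem to each category separately.

The lower bound is the main work. A large sample contains many copies of any given small configuration, but this is not enough. An obstruction involves $m$ groups of points, which lie in different places and must be matched with one another. Whether they are so matched depends on the whole market, and a few nearby agents could remove the obstruction.

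We use three ingredients to overcome this. The first is a configuration which remains an obstruction after any bounded number of its points is deleted. The second is a locality estimate: near most teams, nearly optimal wages allow only boundedly many partners. The third is a counting argument, in the spirit of Kesten's pattern theorem \cite{K}. Obstructions can be inserted next to the teams of an optimal plan in very many ways. On the other hand, the locality estimate shows that there are few ways to remove them and arrive at a nearly pure market. Nearly pure markets must therefore be exponentially rare.

We do not identify a limiting constant, and the constant in our lower bound is very small and depends on $m$. We also do not treat surplus functions outside the class \eqref{hp}.

Section 2 contains our assumptions and two basic estimates. The upper bound is proved in Section 3. In Section 4 we construct the obstructions, and in Section 5 we prove the main theorem. Examples are collected in Section 6.

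\section{Preliminaries}

Unless stated otherwise, $m\geq3$ and $n\geq2$. We write $B_t(y)$ for the open ball of radius $t$ about $y$.

\subsection{Definitions and assumptions on the $f_i$}

The set $Z\subseteq\R^n$ is open, and $f_i$ is defined on $U_i\times Z$, where $U_i$ is an open neighbourhood of $\overline{M_i}$. We assume the following.
\begin{description}
\item[H1] Each $f_i$ is $C^2$, and $D^2_{zx_i}f_i$ is everywhere invertible.
\item[H2] For $x\in U_1\times\dots\times U_m$, the supremum in \eqref{hp} is attained at a single point $\zb(x)$, which depends continuously on $x$.
\item[H3] The matrix $B(x)=\sum_iD^2_{zz}f_i(x_i,\zb(x))$ is invertible, hence negative definite.
\item[H4] For all $i$ and $x_i$, the map $z\mapsto D_{x_i}f_i(x_i,z)$ is injective.
\item[H5] For all $i$ and $z$, the map $x_i\mapsto D_zf_i(x_i,z)$ is injective.
\end{description}
These are the hypotheses of \cite{P}, imposed up to the boundary, with continuity made explicit in \textbf{H2} and with \textbf{H4} required of every category. In Sections 2--4, the letters $C$ and $c$ denote positive constants which depend only on the $f_i$ and $M_i$, unless we say otherwise.

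By the implicit function theorem, $b$ is $C^2$ and
\begin{equation}\label{derivs}
p_i(x):=D_{x_i}b(x)=D_{x_i}f_i(x_i,\zb(x)),\qquad D^2_{x_ix_l}b(x)=E_i(x)^TE_l(x)\quad(i\neq l).
\end{equation}
Here $E_i(x)=(-B(x))^{-1/2}D^2_{zx_i}f_i(x_i,\zb(x))$ is invertible and continuous in $x$.

The set $Z_0=\zb(\overline M)$ is compact. By \textbf{H1}, \textbf{H4}, \textbf{H5} and compactness, for $y,y'\in\overline{M_i}$ and $z,z'\in Z_0$,
\begin{equation}\label{twist}
\begin{aligned}
|D_{x_i}f_i(y,z)-D_{x_i}f_i(y,z')|&\geq c|z-z'|,\\
|D_zf_i(y,z)-D_zf_i(y',z)|&\geq c|y-y'|.
\end{aligned}
\end{equation}
Using cutoffs, we extend $b$ and $f_i$ from neighbourhoods of $\overline M$ and $\overline{M_i}\times Z_0$ to compactly supported $C^2$ functions. Taylor estimates are then available without any convexity of the domains.

\subsection{Finite markets, plans and wages}

A \emph{market} of size $N$ is a family $X=(X_1,\dots,X_m)$, where $X_i$ is a list of $N$ agents with types in $M_i$. We use the same letter for an agent and its type. A \emph{team} is an element of $X_1\times\dots\times X_m$.

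A \emph{plan} $\gamma$ gives a non-negative weight to each team, in such a way that every agent has total weight one. It \emph{splits} an agent who belongs to more than one team of positive weight, and it is \emph{pure} if it splits no agent. Let $K(X)$ and $P(X)$ be the maxima of $\sum_xb(x)\gamma(x)$ over all plans and over pure plans, respectively, and set
\[
\Gamma(X)=K(X)-P(X)\geq0.
\]
Thus $\Gamma(X)/N$ is the error of the Monge ansatz in \eqref{MK} for the empirical measures $\mu_i^N$ of the lists $X_i$. Note that $\Gamma$ is unchanged if we add functions of single variables to $b$.

A \emph{wage schedule} is a family $u=(u_1,\dots,u_m)$ of functions on $\R^n$ whose \emph{slack}
\[
\sigma_u(x)=\sum_iu_i(x_i)-b(x)
\]
is non-negative on $\overline M$. Take an optimal solution of the dual of the linear program for $K(X)$. For $i=1,\dots,m$ in turn, replace $u_i$ by
\[
x_i\mapsto\sup\Big\{b(x)-\sum_{l\neq i}u_l(x_l):\ x_l\in\overline{M_l}\text{ for }l<i,\ \ x_l\in X_l\text{ for }l>i\Big\}.
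\]
This does not raise the wage of any agent in $X$. The result is therefore a wage schedule with
\begin{equation}\label{slack}
\sum_x\sigma_u(x)\pi(x)=K(X)-\sum_xb(x)\pi(x)\qquad\text{for every plan }\pi.
\end{equation}
We call these \emph{equilibrium wages}. Their slack vanishes on the support of every optimal plan.

Each $u_i$ obtained in this way is $C_0$-Lipschitz, and $V_i=u_i+C_0|\cdot|^2$ is convex, where $C_0$ depends only on $b$. We set $\partial u_i(y)=\partial V_i(y)-2C_0y$. If $x\in M$ and $\sigma_u(x)=0$, then $u_i$ is touched from below at $x_i$ by $b$ plus a constant, and so
\begin{equation}\label{subdiff}
p_i(x)\in\partial u_i(x_i).
\end{equation}

Finally, recall the formulation of Carlier and Ekeland \cite{CE}. One maximizes, over probability measures $\nu$ on $Z$,
\begin{equation}\tag{MAM}\label{MAM}
\sum_{i=1}^m\ \sup\Big\{\int f_i\,d\pi_i:\ \pi_i\text{ has marginals }\mu_i^N\text{ and }\nu\Big\}.
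\end{equation}
By gluing the $\pi_i$ along $\nu$, one sees that the maximum is $K(X)/N$ and that the maximizers are the measures $\zb_\#\gamma/N$ with $\gamma$ an optimal plan. If $\nu$ is restricted to averages of $N$ Dirac masses, the maximum is $P(X)/N$, by the Birkhoff--von Neumann theorem.

\subsection{Two estimates}

The first estimate is a quantitative form of the fact that the contract determines the team.

\begin{lemma}\label{compare}
Let $u$ be a wage schedule, let $x,x'\in\overline M$, and put $\sigma=\sigma_u(x)+\sigma_u(x')$. Then, for every $i$,
\begin{align}
(p_i(x)-p_i(x'))\cdot(x_i'-x_i)&\leq\sigma+C|x_i-x_i'|^2,\label{mono}\\
|x-x'|&\leq C\big(|\zb(x)-\zb(x')|+\sqrt\sigma\big),\label{lipz}\\
|x-x'|&\leq C\big(|x_i-x_i'|+|p_i(x)-p_i(x')|+\sqrt\sigma\big).\label{lipp}
\end{align}
\end{lemma}

\begin{proof}
Let $\hat x$ and $\hat x'$ be obtained from $x$ and $x'$ by exchanging their $i$-th entries. Since $\sigma_u\geq0$,
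\begin{equation}\label{swap}
b(\hat x)+b(\hat x')\leq b(x)+b(x')+\sigma.
\end{equation}
Expanding $b(\hat x)$ about $x$ and $b(\hat x')$ about $x'$ gives \eqref{mono}.

Next let $z=\zb(x)$, $z'=\zb(x')$ and $\varphi=f_i(x_i',\cdot)-f_i(x_i,\cdot)$. Offer the contract $z+h$ to $\hat x$, with $h$ small, and the contract $z'$ to $\hat x'$. As $\sum_lD_zf_l(x_l,z)=0$, we get
\[
b(\hat x)\geq b(x)+\varphi(z)+D\varphi(z)\cdot h-C|h|^2,\qquad b(\hat x')\geq b(x')-\varphi(z').
\]
Take $h$ to be a small fixed multiple of $D\varphi(z)$. Then \eqref{swap} yields
\[
c|D\varphi(z)|^2\leq\sigma+\varphi(z')-\varphi(z)\leq\sigma+C|x_i-x_i'|\,|z-z'|.
\]
By \eqref{twist}, $|D\varphi(z)|\geq c|x_i-x_i'|$. Since $i$ is arbitrary, \eqref{lipz} follows.

Finally, \eqref{derivs} and \eqref{twist} give $c|z-z'|\leq|p_i(x)-p_i(x')|+C|x_i-x_i'|$. Together with \eqref{lipz}, this proves \eqref{lipp}.
\end{proof}

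The second estimate is standard; a closely related bound is used in \cite{CDM}.

\begin{lemma}\label{convex}
If $V$ is convex on $\R^n$, then $\diam\partial V(B_t(y))\leq C_nt^{1-n}\,\Delta V(B_{4t}(y))$.
\end{lemma}

\begin{proof}
After subtracting an affine function, we have $V\geq0=V(y)$. Every subgradient on $B_t(y)$ then has norm at most $t^{-1}\sup_{B_{2t}(y)}V$. Let $h(r)$ be the mean of $V$ over $\partial B_r(y)$. As $V$ is subharmonic and non-negative, this supremum is at most $3^nh(3t)$. The function $h$ is convex and $h(0)=0$, so
\[
h(3t)\leq3t\,h'(3t+)\leq C_nt^{2-n}\Delta V(B_{4t}(y)),
\]
by the divergence theorem.
\end{proof}

\section{An upper bound on the error of the Monge ansatz}

The bound in this section holds for every finite market. Since $\zb(x)$ is a critical point of $\sum_if_i(x_i,\cdot)$, there is a constant $\kappa$ such that
\begin{equation}\label{kappa}
\sum_if_i(x_i,z)\geq b(x)-\kappa|z-\zb(x)|^2\qquad\text{for }x\in M,\ z\in Z_0.
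\end{equation}
We use a space-filling curve as Platzman and Bartholdi \cite{PB} did for the travelling salesman problem. Compare \cite{Ch}, where a measure is divided into equal parts by a different method.

\begin{theorem}\label{upper}
Suppose that \eqref{kappa} holds and that $Z_0$ lies in a cube of side $\ell$. Then every market $X$ of size $N$ satisfies
\[
\Gamma(X)\leq C_n\,\kappa\,\ell^2N^{1-2/n},
\]
where $C_n$ depends only on $n$.
\end{theorem}

\begin{proof}
The Hilbert curve is a map $\xi$ from $[0,1]$ onto the cube with $|\xi(t)-\xi(t')|\leq C_n\ell|t-t'|^{1/n}$. Let $\gamma$ be an optimal plan. For each team $x$ in its support, choose $t(x)$ with $\xi(t(x))=\zb(x)$.

Order the teams by $t(x)$, and cut $\gamma$ into consecutive pieces $\gamma_1,\dots,\gamma_N$ of mass one, dividing the weight of a team where necessary. The parameters which occur in $\gamma_\alpha$ lie in an interval $I_\alpha$, and these intervals have disjoint interiors. Let $z_\alpha$ be the contract of some team in $\gamma_\alpha$. Since $2/n\leq1$, H\"older's inequality gives
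\[
\sum_\alpha\sum_x|\zb(x)-z_\alpha|^2\gamma_\alpha(x)\leq C_n\ell^2\sum_\alpha|I_\alpha|^{2/n}\leq C_n\ell^2N^{1-2/n}.
\]

For each $i$, the matrix with entries $\gamma_\alpha\{x:x_i=y\}$, indexed by $\alpha$ and $y\in X_i$, is doubly stochastic. By the Birkhoff--von Neumann theorem, $X_i$ can be enumerated as $y_i^1,\dots,y_i^N$ so that
\[
\sum_\alpha f_i(y_i^\alpha,z_\alpha)\geq\sum_\alpha\sum_xf_i(x_i,z_\alpha)\gamma_\alpha(x).
\]
The teams $(y_1^\alpha,\dots,y_m^\alpha)$ form a pure plan. Summing over $i$, and using \eqref{hp} on the left and \eqref{kappa} on the right, we obtain $P(X)\geq K(X)-C_n\kappa\ell^2N^{1-2/n}$.
\end{proof}

\section{Local obstructions to purity}

\subsection{A robust configuration}

By \eqref{derivs}, the surplus is modelled at small scales by
\[
b_0(y)=\sum_{i<l}y_i\cdot y_l,\qquad y_i\in\R^n.
\]
Write $\Gamma_0$ for the gap $\Gamma$ computed with $b_0$. It depends continuously on the types, is invariant under translations, and is homogeneous of degree two. Maximizing $b_0$ is equivalent to minimizing the cost $\sum_{i<l}|y_i-y_l|^2$.

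The next lemma also follows from the computed example in \cite{EP}. We give an example which can be checked by hand.

\begin{lemma}\label{basic}
There is a market $Y$ of size $8$ with $\Gamma_0(Y)>0$.
\end{lemma}

\begin{proof}
Take unit vectors $\omega_1,\omega_2,\omega_3$ in a plane, with pairwise inner products $-1/2$. We give the agents of category $i\leq3$ types of the form $t_i\omega_i$, and all other agents the type $0$. Up to functions of single variables, $b_0=-\frac14(t_1+t_2+t_3)^2$. It therefore suffices to find three lists of numbers which admit a plan carried by $\{t_1+t_2+t_3=0\}$, but no such pure plan.

Let $d_1,d_2,d_3\in\R$ be linearly independent over $\mathbb Q$, and let $d_4=-d_1-d_2-d_3$. Consider the closed walk from $0$ with steps $d_1,d_1,d_2,d_2,d_3,d_3,d_4,d_4$. In the basis $d_1,d_2,d_3$, the set $W$ of points visited is
\[
000,\quad100,\quad200,\quad210,\quad220,\quad221,\quad222,\quad111.
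\]
For $w,w'\in W$, the difference $w'-w$ is one of the $d_l$ only when $w\to w'$ is a step of the walk.

Our three lists are $W$, $-W$ and $(0,0,0,0,d_1,d_2,d_3,d_4)$. Give weight $1/2$ to the team $(w,-w',w'-w)$ for each of the eight steps. Give weight $1/8$ to the team $(w,-w,0)$ for each $w\in W$ and each of the four zeros. This is a plan, and all of its teams have sum zero.

A pure plan with this property would define a permutation of $W$ which fixes four points and advances the other four by one step. But a permutation which advances one point of a cycle, and never moves a point in any other way, must advance all of them.
\end{proof}

\begin{lemma}\label{robust}
Let $j\geq1$ and $r>0$. There are an integer $k>j$, a number $g>0$, and balls $D_{i,\alpha}\subseteq B_r(0)$, for $1\leq i\leq m$ and $1\leq\alpha\leq k$, with the following properties. For each $i$, the balls $D_{i,\alpha}$ are disjoint. If $Y_i$ consists of one point from each $D_{i,\alpha}$, and $Y'$ is obtained by deleting the same number, at most $j$, of agents from each $Y_i$, then $\Gamma_0(Y')\geq g$.
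\end{lemma}

\begin{proof}
Let $T\geq4$ be a large integer. Shrink the market of Lemma \ref{basic} into $B_{1/T}(0)$, and place a copy of it at each site of the planar grid $\{1,\dots,T\}^2\subseteq\R^n$. This gives a market of size $k=8T^2$. Let $Y'$ be obtained from it by deletions as in the statement.

We claim that $Y'$ has a pure plan of cost at most $AT$, where $A$ depends only on $m$ and $j$. Replace each agent by its site; the squared displacements sum to at most $8$ in each category. The resulting lists differ only in the positions of at most $j$ vacancies. To relocate one vacancy, choose a lattice path of length at most $2T$, and shift one entry from each non-empty site on the path to the next. This moves at most $2T$ entries, each by at most $j+1$. By the triangle inequality in $\ell^2$, every list can be matched with the first so that the squared distances sum to at most $2Tj^2(j+1)^2$. The claim follows.

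Suppose that some pure plan for $Y'$ were optimal among all plans. A team with members at two different sites costs at least $1/4$, so the plan contains at most $4AT$ such teams. At most $4mAT+mj$ sites are involved in these teams or have lost an agent. If $T$ is large, this is less than $T^2$. Some complete copy is then matched entirely within itself, and Lemma \ref{basic} allows us to improve the plan there, a contradiction.

Hence $\Gamma_0(Y')>0$ for each of the finitely many choices of $Y'$. Now rescale the market into $B_r(0)$, and perturb it slightly so that its points are distinct. By continuity, sufficiently small balls around these points have the required properties.
\end{proof}

\subsection{Locality of nearly optimal teams}

Let $X$ be a market with an optimal plan $\gamma$ and equilibrium wages $u$. For $L,s>0$, we say that a team $a\in\spt\gamma$ is \emph{$(L,s)$-good} if the following hold for every $i$.
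\begin{description}
\item[G1] For each $v\in\R^n$ there is $y\in X_i\cap B_{5ns}(a_i)$ such that $(y-y')\cdot v\geq2s|v|$ for all $y'\in B_s(a_i)$.
\item[G2] $\diam\partial u_i(B_{5ns}(a_i))\leq Ls$.
\end{description}
It is essential in the next lemma that the wage schedule $u'$ need not be $u$.

\begin{lemma}\label{local}
For each $L$ there is $\Lambda=\Lambda(L)\geq5n$ with the following property. Let $a$ be $(L,s)$-good, and let $u'$ be any wage schedule such that
\begin{equation}\label{small}
\sum_{x:\ x_i\in B_{5ns}(a_i)}\sigma_{u'}(x)\gamma(x)\leq s^2\qquad\text{for every }i.
\end{equation}
If $x\in M$ satisfies $\sigma_{u'}(x)\leq s^2$ and $|x_i-a_i|<s$ for some $i$, then $|x_l-a_l|<(\Lambda-1)s$ for all $l$.
\end{lemma}

\begin{proof}
Put $v=p_i(x)-p_i(a)$, and choose $y$ as in \textbf{G1}. The teams containing $y$ have total weight one. By \eqref{small}, there is therefore a team $x'\in\spt\gamma$ with $x_i'=y$ and $\sigma_{u'}(x')\leq s^2$. By \eqref{subdiff} and \textbf{G2}, $|p_i(x')-p_i(a)|\leq Ls$. Applying \eqref{mono} with the schedule $u'$, we find
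\[
2s|v|\leq v\cdot(y-x_i)\leq(p_i(x)-p_i(x'))\cdot(y-x_i)+6nLs^2\leq C(1+L)s^2.
\]
So $|p_i(x)-p_i(x')|\leq C(1+L)s$. Now \eqref{lipp} for $u'$ gives $|x-x'|\leq C(1+L)s$, and \eqref{lipp} for $u$ gives $|x'-a|\leq C(1+L)s$.
\end{proof}

\subsection{Anchors in a random market}

From now on $\mu_i=\rho_i\,dx$ is absolutely continuous for every $i$, and constants may depend on the $\mu_i$. In the \emph{random market} of size $N$, all $mN$ types are independent and those in $X_i$ have law $\mu_i$. They are almost surely distinct.

By the theorems of Lebesgue and Egorov, there are $\lambda>0$ and compact sets $M_i'\subseteq M_i$ with $\mu_i(M_i')\geq1-\frac1{8m}$, such that $\lambda\leq\rho_i\leq\lambda^{-1}$ on $M_i'$ and
\[
t^{-n}\int_{B_t(y)}|\rho_i-\rho_i(y)|\longrightarrow0\qquad\text{as }t\to0,\text{ uniformly for }y\in M_i'.
\]
Consequently, for each fixed $\delta>0$ and all small $s$,
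\begin{equation}\label{density}
\tfrac\lambda2|F|\leq\mu_i(F)\leq\tfrac2\lambda|F|\qquad\text{if }y\in M_i',\ F\subseteq B_{6ns}(y)\text{ and }|F|\geq\delta s^n.
\end{equation}

\begin{lemma}\label{anchors}
There are constants $R,L,j,c>0$ such that the following holds for large $N$, with $s=RN^{-1/n}$ and $\Lambda=\Lambda(L)$. There is an event $\mathcal R$, of probability at least $1-e^{-cN}$, on which, for any optimal plan and equilibrium wages, we can choose at least $N/(2mj)$ teams $a$, called \emph{anchors}, such that:
\begin{enumerate}
\item each anchor is $(L,s)$-good and has $a_i\in M_i'$ for all $i$;
\item each ball $B_{\Lambda s}(a_i)$ contains at most $j$ agents of $X_i$;
\item for each $i$, the balls $B_{\Lambda s}(a_i)$ of different anchors are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Tile $\R^n$ by cubes of side $s$, and let $\mathcal Q_i$ be the family of those which meet $M_i'$. It has at most $Cs^{-n}=CN/R^n$ members. The \emph{satellites} of a cube are its $2n$ translates by $\pm4ns$ in the coordinate directions. Put $\beta=\lambda/(16m)$, and let $\mathcal R$ be the event that, for each $i$:
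\begin{enumerate}
\item[(a)] at most $N/(4m)$ agents of $X_i$ lie outside $M_i'$;
\item[(b)] any union of at most $\beta s^{-n}$ cubes of $\mathcal Q_i$ contains at most $N/(4m)$ agents of $X_i$;
\item[(c)] at most $\beta s^{-n}/3$ cubes of $\mathcal Q_i$ have a satellite containing no agent of $X_i$.
\end{enumerate}
By \eqref{density}, each of the sets in (a) and (b) has $\mu_i$-measure at most $1/(8m)$. Hoeffding's inequality and a union bound show that (a) or (b) fails for a given $i$ with probability at most $(1+2^{CN/R^n})\exp(-N/(32m^2))$.

If (c) fails, then at least $\beta s^{-n}/(6n)$ distinct satellites are empty, and their union has measure at least $\lambda\beta/(12n)$. This has probability at most $2^{2nCN/R^n}\exp(-\lambda\beta N/(12n))$. We fix $R$ so large that all these bounds are exponentially small in $N$.

Now assume that $\mathcal R$ holds, and fix $\gamma$ and $u$. Call a cube $Q\in\mathcal Q_i$, with centre $y_Q$, \emph{bad} if it has an empty satellite, or if $\diam\partial u_i(B_{6ns}(y_Q))>Ls$, or if $B_{(2\Lambda+n)s}(y_Q)$ contains more than $j$ agents of $X_i$.

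The convex function $V_i$ is uniformly Lipschitz on bounded sets, so $\Delta V_i$ has uniformly bounded mass on them. The balls $B_{24ns}(y_Q)$ have bounded overlap. Lemma \ref{convex} therefore gives
\[
\sum_{Q\in\mathcal Q_i}\diam\partial u_i(B_{6ns}(y_Q))\leq Cs^{1-n}.
\]
We fix $L$ so that at most $\beta s^{-n}/3$ cubes are bad for the second reason. This fixes $\Lambda$. By double counting, at most $C\Lambda^nN/j=C\Lambda^nR^ns^{-n}/j$ cubes are bad for the third reason, and we fix the integer $j$ so that this too is at most $\beta s^{-n}/3$.

By (a) and (b), at most $N/(2m)$ agents of $X_i$ lie outside $M_i'$ or in a bad cube. Call a team of $\spt\gamma$ \emph{eligible} if none of its members is of this kind. The eligible teams have total weight at least $N/2$.

An eligible team $a$ satisfies \textbf{G2}, and each $B_{2\Lambda s}(a_i)$ contains at most $j$ agents of $X_i$. To check \textbf{G1}, choose a signed coordinate vector $\omega$ with $\omega\cdot v=|v|_\infty$. Let $y$ be an agent in the satellite, in the direction $\omega$, of the cube containing $a_i$. Then $|y-a_i|<5ns$, and for $y'\in B_s(a_i)$ we have $|y-y'-4ns\,\omega|_\infty\leq2s$. Hence
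\[
(y-y')\cdot v\geq4ns|v|_\infty-2ns|v|_\infty\geq2s|v|.
\]

Finally, choose anchors greedily among the eligible teams. After choosing $a$, discard every team $x$ with $x_i\in B_{2\Lambda s}(a_i)$ for some $i$. Each step discards weight at most $mj$, so we obtain at least $N/(2mj)$ anchors.
\end{proof}

For each market in $\mathcal R$, we fix an optimal plan, equilibrium wages and a family of anchors. The choices can be made measurably, by always taking the first optimal basis of the linear program and the first available team, in a fixed order.

\subsection{Clusters and traps}

Choose $r>0$ so that $|E_i(a)^{-1}y|<1$ whenever $a\in\overline M$ and $|y|<r$. Apply Lemma \ref{robust} with this $r$, and with $mj$ in place of $j$. This fixes $k$, $g$ and the balls $D_{i,\alpha}$.

Let $\varepsilon\in(0,1/2]$ be a constant, to be chosen in Section 5. For $a\in M_1'\times\dots\times M_m'$, define the ellipsoids
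\[
\Omega_{i,\alpha}(a)=a_i+\varepsilon s\,E_i(a)^{-1}D_{i,\alpha}\ \subseteq\ B_{\varepsilon s}(a_i).
\]
By \eqref{density}, there is $c_1=c_1(\varepsilon)>0$ such that, for large $N$,
\begin{equation}\label{ellipsoid}
\mu_i(\Omega_{i,\alpha}(a))\geq c_1/N.
\end{equation}
A \emph{cluster at $a$} is a market $G$ of size $k$ in which $G_i$ consists of one point from each $\Omega_{i,\alpha}(a)$.

Up to functions of single variables, \eqref{derivs} gives
\[
b(a+h)=b_0\big(E_1(a)h_1,\dots,E_m(a)h_m\big)+o(|h|^2),
\]
uniformly in $a$. So if $N$ is large, and $G'$ is obtained from a cluster by deleting the same number, at most $mj$, of agents from each category, then
\begin{equation}\label{clustergap}
\Gamma(G')\geq\tfrac12g\varepsilon^2s^2.
\end{equation}

Let $X'$ be a market with equilibrium wages $u'$. A cluster $G$ contained in $X'$ is a \emph{trap} if there are sets $O_i\subseteq X_i'\setminus G_i$, each with at most $j$ elements, such that the following holds. Every team $x$ of $X'$ which meets $G$ and has $\sigma_{u'}(x)\leq s^2$ lies in $\prod_i(G_i\cup O_i)$.

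\begin{lemma}\label{trap}
Put $c_2=\frac1m\min\{1,g\varepsilon^2/2\}$. If $X'$ contains $t$ disjoint traps, then $\Gamma(X')\geq c_2ts^2$, and every optimal plan for $X'$ splits at least $t$ agents.
\end{lemma}

\begin{proof}
Let $G$ be a trap, and let $\pi$ be a plan which splits no agent of $G$. The teams of $\pi$ which meet $G$ have weight one, and so are pairwise disjoint. We claim that their slacks sum to at least $mc_2s^2$.

This is clear if one of these slacks exceeds $s^2$. Otherwise, at most $mj$ of the teams contain an agent from one of the $O_i$, and the others lie inside $G$. The latter form a pure plan for a market $G'$ to which \eqref{clustergap} applies. The total wage of the agents in $G'$ is at least $K(G')$, while these teams produce at most $P(G')$. Their slacks thus sum to at least $\Gamma(G')$, which proves the claim.

An optimal plan has zero slack, so it must split an agent in every trap. For the best pure plan, add up the claim over the $t$ traps. A team meets at most $m$ of them, so \eqref{slack} gives the bound on $\Gamma(X')$.
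\end{proof}

\section{Failure of purity in random markets}

We can now prove the main result.

\begin{theorem}\label{main}
Let $m\geq3$ and $n\geq2$. Assume \textbf{H1}--\textbf{H5}, and let $\mu_1,\dots,\mu_m$ be absolutely continuous. There are constants $c,C>0$ such that, for all large $N$, the random market $X$ of size $N$ has the following properties with probability at least $1-e^{-cN}$.
\begin{enumerate}
\item The error of the Monge ansatz satisfies $cN^{-2/n}\leq\Gamma(X)/N\leq CN^{-2/n}$. In particular, there is no Monge solution.
\item Every optimal plan splits at least $cN$ agents.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{upper}. For the rest, put $\theta=1/(4km)$ and $J=\lfloor\eta N\rfloor$. We will choose $\varepsilon$ first and then $\eta$, with $\eta\leq\min\{1/k,1/(2mj)\}$.

Let $\mathcal F$ be the event that $X\in\mathcal R$ and that $X$, with its chosen wages, does not contain $\theta J$ or more disjoint traps. By Lemmas \ref{anchors} and \ref{trap}, and since $s^2=R^2N^{-2/n}$, it is enough to prove that
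\begin{equation}\label{goal}
\PP(\mathcal F)\leq2^{-J}.
\end{equation}

Let $X^+$ be a random market of size $N^+=N+kJ\leq2N$. Let $S=(S_1,\dots,S_m)$, where $S_i\subseteq X_i^+$ has $kJ$ elements. We call $S$ \emph{removable} if $X^+\setminus S$ belongs to $\mathcal F$, and $S$ is a union of clusters at $J$ distinct anchors of $X^+\setminus S$. Let $\mathcal N$ be the number of removable families. We estimate $\mathcal N$ from below and from above.

\medskip
\noindent\emph{Step 1: a lower bound in expectation.}
Fix the labels of the agents in $S$. Then $X^+\setminus S$ is a random market of size $N$, independent of $S$. Condition on it, and suppose that it lies in $\mathcal F$.

There are at least $(N/(2mjJ))^J$ ways to choose $J$ of its anchors. For each $i$, all the ellipsoids attached to the anchors are disjoint, so different choices give disjoint events for $S$. By \eqref{ellipsoid}, each of these events has probability at least $\big((kJ)!\,(c_1/N)^{kJ}\big)^m$.

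There are $\binom{N^+}{kJ}^m$ choices of labels, and $\binom{N^+}{kJ}(kJ)!\geq N^{kJ}$. Hence
\begin{equation}\label{forward}
\mathbb E\,\mathcal N\ \geq\ \PP(\mathcal F)\,\Big(\frac{c_1^{km}}{2mj}\cdot\frac NJ\Big)^J.
\end{equation}

\medskip
\noindent\emph{Step 2: comparison of two removals.}
Suppose that $S$ and $S'$ are both removable. Let $(\gamma,u)$ and $(\gamma',u')$ be the chosen plans and wages of $X=X^+\setminus S$ and $X'=X^+\setminus S'$.

Extend $\gamma$ to a plan $\tilde\gamma$ for $X^+$ by dividing each cluster of $S$ arbitrarily into $k$ teams of weight one. Let $x$ be such a team, in the cluster at $a$, and choose $q_i\in\partial u_i(x_i)$. We have $\sigma_u(a)=0$ and $|x_i-a_i|<\varepsilon s$. By the convexity of $V_i$, Taylor's theorem for $b$, \eqref{subdiff} and \textbf{G2},
\[
\sigma_u(x)\leq\sum_i(q_i-p_i(a))\cdot(x_i-a_i)+C\varepsilon^2s^2\leq C_2\,\varepsilon s^2,
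\]
where $C_2$ does not depend on $\varepsilon$ or $\eta$. Thus $\sum_x\sigma_u(x)\tilde\gamma(x)\leq C_2\varepsilon kJs^2$. The same bound holds for $u'$ and the corresponding extension $\tilde\gamma'$ of $\gamma'$.

The function $\sigma_u-\sigma_{u'}$ is a sum of functions of single variables, and $\tilde\gamma$ and $\tilde\gamma'$ have the same marginals. Therefore
\[
\sum_x\sigma_{u'}\tilde\gamma+\sum_x\sigma_u\tilde\gamma'=\sum_x\sigma_u\tilde\gamma+\sum_x\sigma_{u'}\tilde\gamma'\leq2C_2\varepsilon kJs^2.
\]
All the terms are non-negative, so $\sum_x\sigma_{u'}(x)\gamma(x)\leq2C_2\varepsilon kJs^2$.

For each $i$, the balls $B_{5ns}(a_i)$ of different anchors of $X$ are disjoint. It follows that \eqref{small} fails for at most $2mC_2\varepsilon kJ$ anchors of $X$. We now fix $\varepsilon$ so that this number is at most $\theta J$.

\medskip
\noindent\emph{Step 3: an upper bound.}
Let $\mathcal A$ be the set of $J$ anchors which carry the clusters of $S$, and write $G(a)$ for the cluster at $a\in\mathcal A$. The only agents of $X_l^+$ in $B_{\Lambda s}(a_l)$ are those of $G_l(a)$ and at most $j$ agents of $X_l$. Consider an anchor $a\in\mathcal A$ for which \eqref{small} holds. There are two cases.

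Suppose first that $G(a)$ is disjoint from $S'$. Then $G(a)$ is contained in $X'$, and Lemma \ref{local} shows that it is a trap for $(X',u')$, with $O_l=X_l\cap X_l'\cap B_{\Lambda s}(a_l)$. Since $X'\in\mathcal F$, this case occurs for fewer than $\theta J$ anchors.

Otherwise $G(a)$ shares an agent, say of category $i$, with a cluster $G'(a')$ of $S'$. Then $|a_i'-a_i|<2\varepsilon s\leq s$, and $\sigma_{u'}(a')=0$ because $a'\in\spt\gamma'$. Lemma \ref{local}, applied to $x=a'$, gives
\[
G'_l(a')\subseteq B_{\Lambda s}(a_l)\qquad\text{for all }l.
\]
These balls are disjoint for different $a$, so different anchors $a$ lead to different clusters of $S'$.

We conclude that at least $(1-2\theta)J$ of the $J$ clusters of $S'$ are contained, category by category, in the sets
\[
W_l=X_l^+\cap\bigcup_{a\in\mathcal A}B_{\Lambda s}(a_l),\qquad|W_l|\leq(k+j)J.
\]
These sets depend only on $X^+$ and $S$. Hence each $S_l'$ consists of a subset of $W_l$ and at most $2\theta kJ=J/(2m)$ further agents. A set of size $N^+$ has at most $(eN^+/t)^t$ subsets of size at most $t$, for $0<t\leq N^+$. So, almost surely, either $\mathcal N=0$ or, fixing one removable $S$ and counting the possible $S'$,
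\begin{equation}\label{backward}
\mathcal N\ \leq\ 2^{m(k+j)J}\Big(\frac{4emN}{J}\Big)^{J/2}.
\end{equation}

\medskip
Comparing \eqref{forward} with \eqref{backward}, we obtain
\[
\PP(\mathcal F)\leq\big(C_3\sqrt{J/N}\big)^J\leq(C_3\sqrt\eta)^J,
\]
where $C_3$ does not depend on $\eta$ or $N$. A small enough $\eta$ gives \eqref{goal}.
\end{proof}

The theorem has a counterpart for the distribution of contracts.

\begin{corollary}\label{atoms}
Under the hypotheses of Theorem \ref{main}, there is $c>0$ such that the following holds for large $N$, with probability at least $1-e^{-cN}$. Every maximizer of \eqref{MAM} has at least $(1+c)N$ atoms, and the best average of $N$ Dirac masses falls short of the maximum by an amount between $cN^{-2/n}$ and $CN^{-2/n}$.
\end{corollary}

\begin{proof}
A maximizer has the form $\zb_\#\gamma/N$ with $\gamma$ optimal. By Theorem \ref{main}, some category contains at least $cN/m$ agents split by $\gamma$, so $\spt\gamma$ contains at least $N+cN/m$ teams. By \eqref{lipz}, these teams sign distinct contracts. The shortfall in the second statement equals $\Gamma(X)/N$.
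\end{proof}

Every finite market acquires a pure optimal plan if each agent is replicated a suitable number of times, because the linear program has a rational optimal vertex. Our last general result shows that no fixed number of replicas suffices. Let $X^{(q)}$ be the market containing $q$ copies of each agent of $X$.

\begin{corollary}\label{replica}
Under the hypotheses of Theorem \ref{main}, for each $q\geq1$ there is $c_q>0$ such that $\Gamma(X^{(q)})\geq c_qN^{1-2/n}$ with probability at least $1-e^{-c_qN}$, for all large $N$.
\end{corollary}

\begin{proof}
In Lemma \ref{basic}, repeat each step of the walk $q+1$ times, and put $4q$ zeros in the third list. As before, two points of $W$ differ by one of the $d_l$ only if they are consecutive. A plan carried by teams of sum zero must give the same weight to each step of the cycle. This weight must be $1/(q+1)$, and such a plan exists. A pure plan for the $q$-fold replica induces weights which are multiples of $1/q$. So the replica of this market has a positive gap.

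The proof of Lemma \ref{robust} now gives clusters whose $q$-fold replicas retain a gap after up to $qmj$ deletions from each category. Equilibrium wages for $X$ are also equilibrium wages for $X^{(q)}$. The proof of Lemma \ref{trap} therefore shows that $t$ disjoint traps in $X$ force $\Gamma(X^{(q)})\geq c_q'ts^2$. The proof of \eqref{goal} is unchanged.
\end{proof}

\begin{remark}[economic interpretation]
A \emph{stable outcome} of a finite market is a pure plan together with wages for the agents, such that each team formed pays out exactly its surplus and no team could produce more than the wages of its members. By linear programming duality, one exists if and only if $\Gamma(X)=0$. In general, $\Gamma(X)$ is the smallest total subsidy with which some pure plan can be made stable.

Approximate stability in large replicated games is a classical subject; see \cite{W}. For continuous types, Theorem \ref{main} gives the exact rate. The necessary subsidy per team is of order $N^{-2/n}$, and exact stability is exponentially unlikely. If agents may instead divide their time among teams, then a positive fraction of them must do so in every equilibrium, however large the market.
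\end{remark}

\section{Examples and applications}

\subsection{The quadratic surplus and Wasserstein barycenters}

Let $Z=\R^n$ and $f_i(x_i,z)=-\lambda_i|x_i-z|^2$, with $\lambda_i>0$ and $\sum_i\lambda_i=1$. Conditions \textbf{H1}--\textbf{H5} are immediate, and \eqref{kappa} holds with $\kappa=1$. The maximizers of \eqref{MAM} are the Wasserstein barycenters of the $\mu_i^N$. For equal weights, $b$ is a multiple of the surplus of Gangbo and \'Swi\c{e}ch.

Theorem \ref{upper} says that, for arbitrary lists of $N$ points in a cube of side $\ell$, restricting the barycenter to $N$ equal atoms raises the value of $\sum_i\lambda_iW_2^2(\mu_i^N,\cdot)$ by at most
\[
C_n\ell^2N^{-2/n}.
\]
This bound is independent of $m$ and of the weights. Theorem \ref{main} shows that its order in $N$ is attained by typical samples.

Anderes, Borgwardt and Miller \cite{ABM} proved that some barycenter has at most $m(N-1)+1$ atoms. Corollary \ref{atoms} complements this: for typical samples, every barycenter has at least $(1+c)N$ atoms.

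\subsection{Uniform samples and the relative error}

Let each $\mu_i$ be uniform on $(0,1)^n$, and consider the cost $\sum_{i<l}|x_i-x_l|^2$, which corresponds to $f_i=-m|x_i-z|^2$. Write $\mathrm{Kan}_N$ and $\mathrm{Mon}_N$ for the expected Kantorovich and Monge minima for the empirical measures.

\begin{corollary}
For $m\geq3$, the ratio $\mathrm{Mon}_N/\mathrm{Kan}_N$ is $1+\Theta(1/\log N)$ when $n=2$. When $n\geq3$, it is bounded away from $1$ for large $N$.
\end{corollary}

\begin{proof}
Put $w_N=\mathbb E\,W_2^2(\mu_1^N,\mu_2^N)$. Clearly $\mathrm{Kan}_N\geq w_N$. Matching every list optimally with the first gives $\mathrm{Kan}_N\leq C_mw_N$. It is known that $w_N\sim\log N/(2\pi N)$ for $n=2$ \cite{AST}, and that $N^{2/n}w_N$ has a finite positive limit for $n\geq3$ \cite{GT}. By Theorems \ref{upper} and \ref{main}, $\mathrm{Mon}_N-\mathrm{Kan}_N$ is of order $N^{-2/n}$.
\end{proof}

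This example also shows that the exponential bound in Theorem \ref{main} has the right order. Choose $N$ balls in the cube, of radius $t=cN^{-1/n}$, whose centres are at least $5t$ apart. With probability $(N!\,|B_t|^N)^m\geq e^{-CN}$, every list has exactly one point in each ball. Grouping the agents by ball then joins each agent to its nearest neighbour in every other list, and so gives a Monge solution.

\subsection{Hadamard manifolds and convex functions of the sum}

On a Hadamard manifold, identified with $\R^n$ by exponential coordinates, take $f_i=-\lambda_id^2(x_i,z)$ with $\lambda_i>0$. These functions are smooth, non-degenerate and twisted in both directions, and they are uniformly concave along geodesics in $z$; see \cite[Section 5.1]{P}. Hence \textbf{H1}--\textbf{H5} hold, and all our results apply to barycenters of samples on such a manifold.

They apply equally to Heinich's surplus $h(\sum_ix_i)$ when $h$ is smooth and uniformly convex. Here one takes $f_1=x_1\cdot z-h^*(z)$ and $f_i=x_i\cdot z$ for $i\geq2$, where $h^*$ is the Legendre transform.

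\subsection{Two marginals, and dimension one}

The hypotheses $m\geq3$ and $n\geq2$ cannot be dropped. If $m=2$, then $\Gamma(X)=0$ for every market, by the Birkhoff--von Neumann theorem. If $n=1$ and the $M_i$ are intervals, then each $E_i$ in \eqref{derivs} is a scalar of constant sign. After reversing some of the intervals, all mixed derivatives of $b$ are positive. The plan which matches agents by rank is then optimal \cite{C}, and it is pure.

Thus, for surplus functions \eqref{hp} satisfying \textbf{H1}--\textbf{H5} on connected type spaces, purity survives sampling exactly when $m=2$ or $n=1$.

\end{document}
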